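\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dual}{\circ}
\newcommand{\avg}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}

\title{The bottleneck constant in Viterbo's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg's bottleneck inequality gives the Mahler conjecture up to a factor of $(4/\pi)^n$. The Mahler conjecture is now a theorem. Its symplectic strengthening, Viterbo's conjecture for centrally symmetric convex bodies, is open, and is known up to a factor of $2^n$. We prove it up to the bottleneck factor $(4/\pi)^n$, times a polynomial, for every energy level of a mechanical system whose kinetic energy is given by an arbitrary norm and whose potential is even and convex. The underlying inequality holds for potentials that are not convex. We also show that Kuperberg's filled join need not be convex.
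\end{abstract}

Let $K\subset\R^n$ be a centrally symmetric convex body, with norm $\|\cdot\|_K$ and polar body $K^\dual$, and let $B_n$ be the round unit ball. The {\em Mahler volume}
$$M(K)=(\Vol K)(\Vol K^\dual)$$
is the volume of the body $K\times K^\dual$ in phase space. Bourgain and Milman \cite{BM} showed that $M(K)/M(B_n)$ is at worst exponentially small. Kuperberg proposed the bottleneck conjecture \cite{K1} in order to find a good base for the exponential, and later he proved it \cite{K2}. It yields:

\begin{theorem}[Kuperberg]\label{th:kup}
For every centrally symmetric convex body $K\subset\R^n$, $M(K)\ge\pi^n/n!$.
\end{theorem}

Mahler's conjecture is the same inequality with $4$ in place of $\pi$. It was recently proved in \cite{OAI}.

There is a stronger conjecture that remains open. Write points of $\R^n\times\R^n$ as $(q,p)$, and call $\int p\cdot dq$ the {\em action} of a closed curve. The {\em capacity} $c(X)$ of a smooth convex body $X\subset\R^{2n}$ is the least action of a closed characteristic on $\partial X$. It is monotone under inclusion and extends continuously to all convex bodies.

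\begin{conjecture}[Viterbo, symmetric case]\label{c:viterbo}
If $X\subset\R^{2n}$ is a centrally symmetric convex body, then
$$c(X)^n\le n!\Vol X.$$
\end{conjecture}

Viterbo \cite{V} made this conjecture for all convex bodies, and Artstein-Avidan, Milman and Ostrover \cite{AMO} proved it up to an exponential factor. Haim-Kislev and Ostrover \cite{HKO} found a counterexample, but it is not centrally symmetric; see \cite[Question~22]{CT} for the status of the symmetric case. Artstein-Avidan, Karasev and Ostrover \cite{AKO} showed that $c(K\times K^\dual)=4$, so that Mahler's conjecture is a special case of Conjecture~\ref{c:viterbo}.

In the other direction, Gluskin and Ostrover \cite{GO} showed that a symmetric body $X$ contains a rotated copy of $\frac14c(X)X^\dual$. The Mahler inequality in $2n$ dimensions therefore gives $(\Vol X)^2\ge c(X)^{2n}/(2n)!$, and hence
\begin{equation}\label{e:two}
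c(X)^n\le 2^n\,n!\Vol X.
\end{equation}
(Compare \cite{BK}.) We know of no better base than $2$ in general. Karasev and Sharipova \cite{KS} proved Conjecture~\ref{c:viterbo} for certain Hamiltonians of classical mechanics, in particular for a Euclidean kinetic energy and an even potential which is homogeneous of degree two.

Here we allow the kinetic energy to come from any norm. Call a centrally symmetric convex body $X\subset\R^{2n}$ {\em mechanical} if its fibers over $q$--space are dilates of one symmetric convex body $L$. Thus
$$X=\bigl\{(q,p)\bigm| q\in K,\ \|p\|_L\le\phi(q)\bigr\}$$
for a symmetric convex body $K$ and an even concave function $\phi\ge0$ on $K$. The examples include $K\times K^\dual$, all $\ell_r$--sums of a body in $q$--space and a body in $p$--space, and every bounded sublevel set of $\frac12\|p\|_L^2+U(q)$ with $U$ even and convex.

\begin{theorem}\label{th:main}
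If $X\subset\R^{2n}$ is mechanical, then
$$c(X)^n\le 30\,n^{3/2}\Bigl(\frac4\pi\Bigr)^n n!\Vol X.$$
The factor $30\,n^{3/2}$ can be omitted if
\begin{equation}\label{e:conjugate}
X=\Bigl\{\tfrac1r\|q\|_K^r+\tfrac1s\|p\|_L^s\le1\Bigr\},\qquad \tfrac1r+\tfrac1s=1,\quad 1<r<\infty.
\end{equation}
\end{theorem}

Theorem~\ref{th:main} falls short of Conjecture~\ref{c:viterbo} in two ways: the base is $4/\pi\approx1.27$ rather than $1$, and the body must be mechanical. For that class it does for Viterbo's conjecture what Theorem~\ref{th:kup} did for Mahler's, with the same constant.

We will deduce it from an inequality for partition functions. A {\em symmetric loop of period $\tau$} is a smooth map $q\colon\R\to\R^n$ such that $q(t+\tau/2)=-q(t)$. Let $T^*$ denote the Legendre transform of a convex function $T$.

\begin{theorem}\label{th:partition}
Let $T\colon\R^n\to\R$ be even and convex, with $T(p)\to\infty$ as $p\to\infty$, and let $U\colon\R^n\to\R$ be continuous. Suppose that
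\begin{equation}\label{e:wirtinger}
\int_0^\tau U(q)\,dt\le\int_0^\tau T^*(\dot q)\,dt
\end{equation}
for every symmetric loop $q$ of period $\tau$. Then
$$\int_{\R^n}e^{-T(p)}\,dp\int_{\R^n}e^{-U(q)}\,dq\ge\Bigl(\frac{\pi\tau}4\Bigr)^n.$$
\end{theorem}

The potential $U$ does not have to be convex, and we will use this freedom even to prove Theorem~\ref{th:main}. The harmonic oscillator shows that $\pi/4$ cannot be replaced by any number greater than $1$.

The proof lets the momentum run around an ellipse and integrates the resulting velocity. These loops form a $2n$--dimensional family with a circle action, whose total mass is fixed by the Duistermaat--Heckman formula \cite{DH}. Averaging over circles is the method of \cite{KS} in the Euclidean case. The idea of bounding the Mahler volume by a complex-analytic quantity appears in the work of Nazarov \cite{N} and Berndtsson \cite{B}, and a lower bound for a holomorphic mass underlies \cite{OAI}. Our proof of Theorem~\ref{th:partition} is elementary and does not use any of these results.

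\section{Reformulations}\label{s:reform}

In this section we assume Theorem~\ref{th:partition} and derive its consequences. Let $h_X$ be the support function of $X$. The only property of the capacity that we need, besides monotonicity and continuity, is one half of Clarke's dual action principle \cite{C}; see \cite{AO} for bodies that are not smooth. It says that every Lipschitz closed curve $(q(t),p(t))$ satisfies
\begin{equation}\label{e:clarke}
4\,c(X)\int p\cdot\dot q\,dt\le\Bigl(\int h_X(-\dot p,\dot q)\,dt\Bigr)^2.
\end{equation}

\subsection{Conjugate exponents}

Let $X$ be as in \eqref{e:conjugate}, and put
$$U(q)=\tfrac1r\|q\|_K^r,\qquad T(p)=\tfrac1s\|p\|_L^s,\qquad c=c(X).$$
By continuity we can assume that $U$ is $C^1$. We claim that \eqref{e:wirtinger} holds with $\tau=c$.

Let $q$ be a non-zero symmetric loop of period $c$. Both sides of \eqref{e:wirtinger} are homogeneous of degree $r$, so we can scale $q$ to make $r\int U(q)\,dt=c$. Choose $p$ with $\dot p=-\nabla U(q)$. The curve $(q,p)$ closes because $\nabla U$ is odd, and its action is
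$$\int q\cdot\nabla U(q)\,dt=r\int U(q)\,dt=c.$$
Young's inequality gives $h_X(\xi,\eta)\le1+U^*(\xi)+T^*(\eta)$, and $U^*(\nabla U)=(r-1)U$. So by \eqref{e:clarke},
$$2c\le c+(r-1)\int U(q)\,dt+\int T^*(\dot q)\,dt=2c-\int U(q)\,dt+\int T^*(\dot q)\,dt,$$
which is the claim.

The set $\{T+U\le E\}$ has volume $E^n\Vol X$, so $\iint e^{-T-U}=n!\Vol X$. Theorem~\ref{th:partition} now gives the second assertion of Theorem~\ref{th:main}.

\subsection{Theorem~\ref{th:partition} implies Theorem~\ref{th:main}}

Let $X$ be any mechanical body. Rescale $L$ so that $\phi(0)=1$; this is the maximum of $\phi$. The functions
$$\max_{x\in K}\bigl(\phi(x)-k|q-x|^2\bigr)$$
define mechanical bodies that decrease to $X$ as $k\to\infty$. We can therefore assume that $\phi$ is an even concave $C^1$ function on all of $\R^n$ that tends to $-\infty$, and that $X=\{\|p\|_L\le\phi(q)\}$. Let $c=c(X)$, and let $K_s=\{\phi\ge s\}$. Since $K_s\times sL\subset X$,
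\begin{equation}\label{e:box}
s^n(\Vol K_s)(\Vol L)\le\Vol X\qquad(0<s\le1).
\end{equation}

\begin{lemma}\label{l:pass}
Let $q$ be a non-zero symmetric loop of period $1$ with $\dot q(t)\in L^\dual$ for all $t$. Then there is a $\sigma>0$ such that
$$\sigma\int_0^1\phi(\sigma q)\,dt\ge c.$$
\end{lemma}

\begin{proof}
The left side is positive for small $\sigma$ and negative for large $\sigma$. Choose $\sigma$ to maximize it, and let $g>0$ be the maximum. The vanishing of the derivative says that
$$-\sigma\int_0^1\sigma q\cdot\nabla\phi(\sigma q)\,dt=g.$$
Choose $p$ with $\dot p=\sigma\nabla\phi(\sigma q)$. The curve $(\sigma q,p)$ is closed, and by the last equation its action is $g$. If $(x,y)\in X$, then $\dot q\cdot y\le\phi(x)$, so by concavity
$$-\nabla\phi(\sigma q)\cdot x+\dot q\cdot y\le\phi(\sigma q)-\sigma q\cdot\nabla\phi(\sigma q).$$
Hence $\int h_X(-\dot p,\sigma\dot q)\,dt\le2g$, and \eqref{e:clarke} gives $4cg\le4g^2$.
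\end{proof}

\begin{lemma}\label{l:level}
For each $s<1$ there is a $\beta>0$ such that
$$\int_{\R^n}e^{\beta(\phi(q)-s)}\,dq\le e\sqrt n\,\Vol K_s.$$
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, $(\Vol K_u)^{1/n}$ is concave for $u<1$. It is also strictly decreasing. So there is a $\kappa>0$ such that
$$\Vol K_{s+x}\le(1-\kappa x)_+^n\Vol K_s$$
for all real $x$. Take $\beta=n\kappa$ and substitute $y=1-\kappa x$. Then
$$\int e^{\beta(\phi-s)}\,dq=\int_{-\infty}^\infty\beta e^{\beta x}\Vol K_{s+x}\,dx
\le(\Vol K_s)\,n\int_0^\infty e^{n(1-y)}y^n\,dy=\frac{e^nn!}{n^n}\Vol K_s,$$
and $n!\le e\sqrt n\,(n/e)^n$.
\end{proof}

The scale $\sigma$ in Lemma~\ref{l:pass} depends on the loop. We allow for this by taking a minimum of several potentials. For $n\le j\le4n$, let
$$t_j=\frac j{4n},\qquad s_j=\begin{cases}0&j=n\\ t_{j-1}&j>n.\end{cases}$$
Let $\beta_j$ be given by Lemma~\ref{l:level} at the level $s_j$, and define
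$$U_j(q)=\beta_j\bigl(s_j-\phi(cq/t_j)\bigr),\qquad U=\min_jU_j,\qquad T(p)=\|p\|_L.$$

We check \eqref{e:wirtinger} with $\tau=1$. The function $T^*$ is $0$ on $L^\dual$ and $+\infty$ elsewhere, and $U(0)<0$. So we need only consider a loop $q$ as in Lemma~\ref{l:pass}. Since $\phi\le1$, we have $c/\sigma\le1$. Let $j$ be the least index with $c/\sigma\le t_j$. The function $\phi$ is non-increasing along rays from the origin, so
$$\int_0^1\phi(cq/t_j)\,dt\ge\int_0^1\phi(\sigma q)\,dt\ge\frac c\sigma>s_j.$$
Thus $\int U(q)\,dt\le\int U_j(q)\,dt<0$, as required.

Next we claim that for every $j$,
$$t_j^n\Vol K_{s_j}\le e\,\frac{\Vol X}{\Vol L}.$$
For $j>n$ this follows from \eqref{e:box}, because $t_j/s_j\le1+1/n$. For $j=n$, concavity gives $K_0\subset2K_{1/2}$, so that $4^{-n}\Vol K_0\le2^{-n}\Vol K_{1/2}$, and \eqref{e:box} applies again. By Lemma~\ref{l:level},
$$\int e^{-U}\le\sum_j\int e^{-U_j}\le(3n+1)\,e^2\sqrt n\,\frac{\Vol X}{c^n\Vol L}.$$
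Finally $\int e^{-T}=n!\Vol L$ and $(3n+1)e^2\le30n$. So Theorem~\ref{th:partition} gives
$$\Bigl(\frac\pi4\Bigr)^n\le30\,n^{3/2}\,\frac{n!\Vol X}{c^n},$$
which completes the deduction of Theorem~\ref{th:main}.

\subsection{Mahler volumes and closed orbits}

Define the {\em Wirtinger period} $W(K)$ to be the largest $\tau$ such that
$$\int_0^\tau\|q\|_K^2\,dt\le\int_0^\tau\|\dot q\|_K^2\,dt$$
for all symmetric loops of period $\tau$. A symmetric loop satisfies $q(t)=\frac12\int_{t-\tau/2}^t\dot q$, which shows that $W(K)\ge4$. Sinusoidal motion on a line shows that $W(K)\le2\pi$.

\begin{corollary}\label{c:mahler}
For every centrally symmetric convex body $K\subset\R^n$,
$$M(K)\ge\Bigl(\frac{W(K)}8\Bigr)^nM(B_n).$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:partition} to $U=\frac12\|q\|_K^2$ and $T=\frac12\|p\|_{K^\dual}^2$. The product of the two integrals is $(2\pi)^nM(K)/M(B_n)$.
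\end{proof}

When $W(K)=4$, this is the base $\frac12$ that was the goal of \cite{K1}. When $W(K)$ exceeds $16/\pi$ by a fixed amount, it is exponentially stronger than Mahler's inequality, whose base in this form is $2/\pi$.

Theorem~\ref{th:kup} is also a special case of Theorem~\ref{th:partition}. A symmetric loop of period $4$ with velocity in $K$ stays in $K$. So we can take $\tau=4$, $T=\|p\|_{K^\dual}$ and $U=k\operatorname{dist}(q,K)$, and let $k\to\infty$.

For potentials that are not convex, the theorem produces orbits.

\begin{corollary}
Let $T$ and $U$ be smooth and even, with $T(0)=U(0)=0$. Suppose that the Hessian of $T$ lies between two positive multiples of the identity, and that $U(q)=o(|q|^2)$ at infinity. If
$$\iint e^{-T(p)-U(q)}\,dq\,dp<\Bigl(\frac{\pi\tau}4\Bigr)^n,$$
then the Hamiltonian $T+U$ has a non-constant orbit of period $\tau$.
\end{corollary}

\begin{proof}
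The functional $\int_0^\tau\bigl(T^*(\dot q)-U(q)\bigr)dt$ is coercive and weakly lower semicontinuous on symmetric loops of Sobolev class $H^1$. It takes a negative value by Theorem~\ref{th:partition}. So it has a minimizer, which is non-zero and therefore non-constant. Because $T$ and $U$ are even, the minimizer solves the Euler--Lagrange equation.
\end{proof}

\section{Proof by a family of ellipses}\label{s:proof}

For $w=(a,b)\in\R^n\times\R^n$, let
$$p_w(\theta)=a\cos\theta+b\sin\theta.$$
We write $\avg{f}$ for the average of a function $f$ of $\theta$ over $[0,2\pi]$. Let $S\colon\R^n\to\R$ be a smooth, even, convex function that has a bounded Hessian and tends to infinity. It will be a smoothing of $T$. Define
$$A_w(\theta)=D^2S\bigl(p_w(\theta)\bigr),\qquad G(w)=\avg{A_w},\qquad\mu(w)=\avg{p_w\cdot\nabla S(p_w)}.$$
Since $S$ is even, the matrix $A_w$ has period $\pi$.

\subsection{The mass of the family}

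In invariant terms, $\sum G_{ij}\,da_i\wedge db_j$ is a closed $2$--form and $\mu$ is the moment map for rotation of the ellipses. The next lemma is thus a case of the Duistermaat--Heckman formula. We give a direct proof.

\begin{lemma}\label{l:mass}
For every such function $S$,
$$\int_{\R^{2n}}e^{-\mu(w)}\det G(w)\,dw=(2\pi)^n.$$
\end{lemma}

\begin{proof}
First, the gradients of $\mu$ in $a$ and $b$ are
\begin{equation}\label{e:moment}
\nabla_a\mu=Ga,\qquad\nabla_b\mu=Gb.
\end{equation}
Indeed, writing $p=p_w$ and $p'=dp/d\theta$ and integrating by parts in $\theta$,
$$\nabla_a\mu=\avg{(\nabla S(p)+A_wp)\cos\theta}=\avg{A_w(p\cos\theta-p'\sin\theta)}=Ga.$$
The second identity follows in the same way from $p\sin\theta+p'\cos\theta=b$.

Let $S_0(p)=|p|^2/2$ and $S_\lambda=(1-\lambda)S_0+\lambda S$. Let $I(\lambda)$ be the integral in the lemma for $S_\lambda$; below, $G$ and $\mu$ refer to $S_\lambda$. For $\lambda=0$, $G$ is the identity and $\mu=|w|^2/2$, so $I(0)=(2\pi)^n$. We will show that $I$ is constant.

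Put $v(w)=\avg{(S-S_0)(p_w)}$. Then
$$\partial_\lambda G=D_a^2v+D_b^2v,\qquad\partial_\lambda\mu=a\cdot\nabla_av+b\cdot\nabla_bv.$$
If $C$ is the cofactor matrix of $G$, it follows that
\begin{equation}\label{e:derivative}
I'(\lambda)=\int e^{-\mu}\Bigl(\Tr\bigl(CD_a^2v+CD_b^2v\bigr)-(\det G)\bigl(a\cdot\nabla_av+b\cdot\nabla_bv\bigr)\Bigr)\,dw.
\end{equation}
The derivative
$$\frac{\partial G_{ij}}{\partial a_k}=\avg{\partial_i\partial_j\partial_kS_\lambda(p_w)\cos\theta}$$
is symmetric in all three indices. So $G$ is a Jacobian matrix as a function of $a$, and by the Piola identity the rows of $C$ are divergence-free in $a$. Integrating by parts and using \eqref{e:moment},
$$\int e^{-\mu}\Tr(CD_a^2v)\,dw=\int e^{-\mu}\,(CGa)\cdot\nabla_av\,dw=\int e^{-\mu}(\det G)\,a\cdot\nabla_av\,dw.$$
The same holds in $b$. Therefore \eqref{e:derivative} vanishes.

It remains to justify the differentiation and the integration by parts. The matrices $G$, $C$ and $D^2v$ are bounded, and $\nabla v$ grows at most linearly. By convexity, $\mu\ge\avg{S_\lambda(p_w)}-S_\lambda(0)$, which grows at least linearly in $|w|$, uniformly in $\lambda$. So all integrands and boundary terms decay exponentially.
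\end{proof}

\subsection{An inequality for determinants}

The constant $\pi/4$ comes from the following estimate.

\begin{lemma}\label{l:det}
Let $A(\theta)$ be a continuous family of positive definite $n\times n$ matrices with period $\pi$, and let
$$B(\alpha)=\frac1\pi\int_0^\pi|\sin(\theta-\alpha)|\,A(\theta)\,d\theta.$$
Then
$$\avg{\log\det B}\ge\log\det\avg{A}-n\log2.$$
\end{lemma}

\begin{proof}
Replacing $A$ by $\avg{A}^{-1/2}A\avg{A}^{-1/2}$, we can assume that $\avg{A}$ is the identity. Fix $\alpha$, and let $e_1,\ldots,e_n$ be an orthonormal eigenbasis of $B(\alpha)$. Each of the measures
$$\frac1\pi\bigl(e_i\cdot A(\theta)e_i\bigr)\,d\theta$$
is a probability measure on $[0,\pi]$, and the $i$th eigenvalue is the mean of $|\sin(\theta-\alpha)|$ for that measure. Apply Jensen's inequality to the logarithm and sum over $i$:
$$\log\det B(\alpha)\ge\frac1\pi\int_0^\pi\log|\sin(\theta-\alpha)|\,\Tr A(\theta)\,d\theta.$$
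Now average over $\alpha$. The mean of $\log|\sin|$ is $-\log2$, and the mean of $\Tr A$ is $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:partition}}

We can assume that $T$ is Lipschitz. To see this, let
$$T_k(p)=\inf_{y}\bigl(T(y)+k|p-y|\bigr).$$
These functions are even, convex and Lipschitz, they grow linearly, and they increase to $T$. Since $T_k^*\ge T^*$, they satisfy \eqref{e:wirtinger}, and $\int e^{-T_k}\to\int e^{-T}$ by dominated convergence.

Let $\xi$ be a centered Gaussian vector with covariance $\epsilon^2I$, and let
$$S(p)=\mathbb{E}\,T(p+\xi).$$
Then $S$ is smooth, even and convex, $S\ge T$, and $D^2S$ is bounded. Moreover $D^2S$ is positive definite everywhere. Otherwise a second directional derivative of $T$, which is a non-negative measure, would vanish identically, and $T$ would be affine along a line. By the convexity of $T^*$,
\begin{align*}
T^*(\nabla S(p))&\le\mathbb{E}\,T^*\bigl(\nabla T(p+\xi)\bigr)\\
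&=\mathbb{E}\bigl[(p+\xi)\cdot\nabla T(p+\xi)\bigr]-S(p).
\end{align*}
Hence
\begin{equation}\label{e:young}
T^*(\nabla S(p))+T(p)\le p\cdot\nabla S(p)+\delta,
\end{equation}
where $\delta=\operatorname{Lip}(T)\,\mathbb{E}|\xi|$ tends to $0$ with $\epsilon$.

For each $w$, define
$$q_w(\alpha)=-\frac\tau{4\pi}\int_\alpha^{\alpha+\pi}\nabla S\bigl(p_w(\theta)\bigr)\,d\theta.$$
Since $\nabla S$ is odd, $t\mapsto q_w(2\pi t/\tau)$ is a symmetric loop of period $\tau$, and its velocity is $\nabla S(p_w(2\pi t/\tau))$. Let $H(q,p)=T(p)+U(q)$. The hypothesis \eqref{e:wirtinger} and the inequality \eqref{e:young} give
\begin{equation}\label{e:energy}
\avg{H(q_w,p_w)}\le\mu(w)+\delta.
\end{equation}

Consider the maps
$$\Phi_\alpha\colon\R^{2n}\to\R^{2n},\qquad\Phi_\alpha(w)=\bigl(q_w(\alpha),p_w(\alpha)\bigr).$$
We claim that $\Phi_\alpha$ is injective, and that the absolute value of its Jacobian is
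\begin{equation}\label{e:jacobian}
J_\alpha(w)=\Bigl(\frac\tau4\Bigr)^n\det B_w(\alpha),
\end{equation}
where $B_w$ is obtained from $A_w$ as in Lemma~\ref{l:det}. Shifting $\theta$ by $\alpha$ amounts to a rotation of $w$, so it is enough to take $\alpha=0$. Then $p_w(0)=a$, while
$$\frac{\partial q_w(0)}{\partial b}=-\frac\tau{4\pi}\int_0^\pi A_w(\theta)\sin\theta\,d\theta=-\frac\tau4B_w(0).$$
This matrix is negative definite, so $b\mapsto q_w(0)$ is injective for each fixed $a$. The derivative of $\Phi_0$ is block triangular, which proves the claim.

By the change of variables formula,
$$\int e^{-H}\ge\int e^{-H(\Phi_\alpha(w))}J_\alpha(w)\,dw$$
for every $\alpha$. Average over $\alpha$, and for each $w$ replace the arithmetic mean by the geometric mean. By \eqref{e:energy}, \eqref{e:jacobian} and Lemma~\ref{l:det},
$$\int e^{-H}\ge e^{-\delta}\Bigl(\frac\tau8\Bigr)^n\int e^{-\mu(w)}\det G(w)\,dw.$$
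By Lemma~\ref{l:mass}, the right side is $e^{-\delta}(\pi\tau/4)^n$. Letting $\epsilon\to0$ completes the proof.\qed

\section{The filled join}\label{s:join}

Kuperberg's proof of Theorem~\ref{th:kup} uses the two necks
$$K^\pm=\bigl\{(x,y)\in K\times K^\dual\bigm|x\cdot y=\pm1\bigr\}.$$
In the notation of \cite{K1}, $K^\diamondsuit$ is the convex hull of $K^+\cup K^-$, and $K^\heartsuit$ is their filled join:
$$K^\heartsuit=\bigl\{su+tv\bigm|u\in K^+,\ v\in K^-,\ s,t\ge0,\ s+t\le1\bigr\}.$$
Both \cite{K1} and \cite{K2} leave open whether these two bodies are always equal. We record that they are not.

\begin{proposition}
If $K$ is an affinely regular hexagon, or any symmetric convex body close enough to one, then $K^\heartsuit$ is not convex.
\end{proposition}

\begin{proof}
Let $K$ have vertices $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$, so that $K^\dual$ has vertices $\pm(0,1)$, $\pm(1,0)$, $\pm(-1,1)$. Each neck is a polygon whose vertices are pairs of these points. Consider the linear functional
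$$\ell(x,y)=(3x_1-x_2)+(2y_1+3y_2).$$
Each of its two terms takes the values $\pm1,\pm2,\pm3$ on the corresponding vertices. So there are only three pairs of vertices with $\ell\ge5$:
$$\bigl((1,0),(0,1)\bigr),\qquad P=\bigl((1,0),(1,0)\bigr),\qquad Q=\bigl((1,1),(0,1)\bigr).$$
The first has $x\cdot y=0$ and lies on neither neck. The other two lie on $K^+$ and have $\ell=5$. Thus $\ell\le5$ on $K^+$ and $\ell\le4$ on $K^-$, and a point of $K^\heartsuit$ with $\ell=5$ must lie on $K^+$. But the midpoint of $P$ and $Q$ has $\ell=5$ and $x\cdot y=3/4$. It is therefore not in $K^\heartsuit$.

For nearby bodies, let $x(z)$ be the point of $K$ nearest to $z$. As $z$ ranges over a large sphere, the pair
$$\Bigl(x(z),\ \pm\frac{z-x(z)}{x(z)\cdot(z-x(z))}\Bigr)$$
ranges over $K^\pm$. So $K^\heartsuit$ depends continuously on $K$ in the Hausdorff metric, and non-convexity is an open condition.
\end{proof}

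\section{Open cases}

The natural conjecture suggested by Theorem~\ref{th:partition} is that $\pi/4$ can be replaced by $1$, at least when $U$ is even and convex. This would imply Mahler's inequality. It would also sharpen Corollary~\ref{c:mahler} to
$$M(K)\ge\Bigl(\frac{W(K)}{2\pi}\Bigr)^nM(B_n).$$
The constant in Lemma~\ref{l:det} cannot be improved, because it is approached when $A$ concentrates at a single angle. So a sharp result needs another family of loops or another way to estimate the volume that they sweep out.

For a general Hamiltonian $H(q,p)$, the velocity $\partial H/\partial p$ depends on $q$. The derivative of $q_w$ with respect to $b$ is then no longer an integral of positive matrices, and we lose both the injectivity of $\Phi_\alpha$ and Lemma~\ref{l:det}. For symmetric bodies that are not mechanical, our argument does not improve on \eqref{e:two}.

\end{document}
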